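\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amssymb,stmaryrd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bs}{\breve{\mathbf{s}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\EE}{\mathbb{E}^{\beta}}
\newcommand{\PP}{\mathbb{P}^{\beta}}
\newcommand{\I}[1]{\llbracket 1,\,#1\rrbracket}

\begin{document}
\title[A Short Proof of Metastability of Ising/Potts Models]{Energy Barrier and Metastability of Stochastic Ising and Potts Models Without External Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

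\begin{abstract}
In this article, we give a short proof of the Eyring--Kramers law of Kim and Seo for the low-temperature Ising and Potts models without external field on a three-dimensional lattice, including the exact energy barrier and the limit of the prefactor. We replace the analysis of the saddle plateau by a single statement about optimal paths, which is proved by compression and induction on the dimension. The argument covers periodic and open boundary conditions together and uses no previous result on the two-dimensional model. It also yields the Markov chain model reduction. Moreover, it works in every dimension $d\ge3$, where these results were conjectured by Kim and Seo.
\end{abstract}
\maketitle

\section{Introduction}

A stochastic system is metastable if it stays for a very long time near one of several stable states and then moves abruptly to another. Spin systems at low temperature are the classical examples, and the monographs \cite{BH,OV} describe the general theory. We study the Metropolis--Hastings dynamics of the Ising and Potts models on a fixed lattice, and ask how long it takes to pass between monochromatic configurations as the temperature tends to zero.

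\subsubsection*{Model with non-zero external field}
In the presence of a field, the transition of the Ising model is triggered by a critical droplet. This droplet was identified in two dimensions in \cite{NS} and in three dimensions in \cite{BAC}. Sharp asymptotics of the mean transition time, known as the Eyring--Kramers law, were then obtained in \cite{BM}.

\subsubsection*{Model without external field}
Without a field, the dynamics has to cross a large plateau of saddle configurations. In two dimensions, Nardi and Zocca \cite{NZ} found the energy barrier, Bet, Gallo and Nardi \cite{BGN} described the gates of the transition, and Kim and Seo \cite{KS2} proved the Eyring--Kramers law.

The three-dimensional model was solved by Kim and Seo \cite{KS}. On a torus with sides $2829\le K\le L\le M$, their main theorem states that the mean time to go from one ground state to a given other one is asymptotic to
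\[
\kappa\,e^{(2KL+2K+2)\beta}\;,
\]
where $\kappa$ tends to $1/8$, $1/16$ or $1/48$ as $K\to\infty$, according to how many sides are equal. Their proof takes the two-dimensional landscape and test function from \cite{KS2}. It obtains the barrier by a long case analysis, decomposes the plateau into gateway, bulk and edge parts, and approximates the equilibrium potential on each part. We know of no other proof.

The barrier is bounded below by the bisection width of the lattice, which was computed in \cite{RSV,AE,AF}. This bound is sharp only if all sides, except possibly the shortest, are odd. We do not use it.

\subsubsection*{Main achievement}
We prove the theorem of Kim and Seo without describing the plateau. Consider the path that flips the sites one by one in lexicographic order. We show that \emph{for most sites $x$, every optimal path contains the step of this path at $x$, up to a symmetry of the lattice}. This gives the barrier at once. It also gives the prefactor: the transition crosses about as many cuts in series as there are sites, and each cut has one edge per symmetry and target spin. Hence
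\[
\kappa\approx\frac{\text{number of sites}}{\text{number of symmetries}}\;.
\]
Apart from standard facts about reversible Markov chains, the only result we quote is the Loomis--Whitney inequality. For $d=3$ we need only its trivial planar case. Since the proof is an induction on the dimension, we write it for all $d\ge3$. For large lattices, this confirms the conjectures in \cite[Remarks 2.6 and 2.13]{KS}.

\subsubsection*{Compression method and its sources}
Several ingredients come from \cite{KS}: the canonical paths, the splitting of the energy into pillars and floors, the projection from Potts to Ising configurations, and the passage from the capacity to the main theorems. So does the observation that monochromatic pillars through a thick slab are too costly to accumulate along an optimal path \cite[Lemma 8.3]{KS}.

Three classical tools account for the simplification. A variance inequality of Efron--Stein type \cite{ES}, used in the spirit of \cite{FKN}, selects the direction of the slab and replaces the case analysis. Compressing the pillars, as in discrete isoperimetry \cite{BoL}, turns an optimal path into an optimal path of one dimension less and replaces the two-dimensional theory. Finally, the cutset method of Nash-Williams \cite{NW} and the method of random paths (see \cite{LyP}) replace the approximation of the equilibrium potential.

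\section{Main Results}

\subsection{Models}

\subsubsection*{Ising and Potts models}
Fix integers $d\ge3$, $q\ge2$ and $K=K_1\le\dots\le K_d$. We assume throughout that
\begin{equation}\label{e_K}
K\ge50^{d-1}\;.
\end{equation}
For $d=3$ this reads $K\ge2500$, which includes the range $K\ge2829$ of \cite{KS}. Write $\I{k}=\{1,\dots,k\}$, and let $\Lambda=\I{K_1}\times\dots\times\I{K_d}$ carry the nearest-neighbor graph structure. Under periodic boundary conditions the factors are cycles and we set $\nu=2$. Under open boundary conditions they are paths and we set $\nu=1$.

Let $\X=\I{q}^{\Lambda}$. The energy $H(\sigma)$ of $\sigma\in\X$ is the number of edges of $\Lambda$ whose endpoints have different spins, and the Gibbs measure is $\mu_\beta(\sigma)=Z_\beta^{-1}e^{-\beta H(\sigma)}$.

\subsubsection*{Ground states and dynamics}
The energy vanishes exactly on the set $\mathcal S$ of the $q$ constant configurations. Below, $\s$ and $\s'$ are distinct elements of $\mathcal S$, and $\bs=\mathcal S\setminus\{\s\}$.

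An \emph{edge} of $\X$ is a pair $e=\{\sigma,\zeta\}$ of configurations differing at exactly one site. We put $H(e)=\max\{H(\sigma),H(\zeta)\}$. The Metropolis--Hastings dynamics $\sigma_\beta(\cdot)$ jumps along such an edge from $\sigma$ to $\zeta$ at rate $r_\beta(\sigma,\zeta)=e^{-\beta[H(\zeta)-H(\sigma)]_+}$. It is reversible, because
\[
\mu_\beta(\sigma)\,r_\beta(\sigma,\zeta)=Z_\beta^{-1}e^{-\beta H(e)}\;.
\]
Its law and expectation are denoted by $\PP_\sigma$ and $\EE_\sigma$, and $\tau_{\mathcal A}$ is the hitting time of $\mathcal A$.

\subsubsection*{Symmetries}
Let $\G$ be the group generated by the automorphisms of the factors of $\Lambda$ and the permutations of coordinates that preserve the side lengths. Its elements are called \emph{symmetries}. If $w$ is the number of these permutations, then
\begin{equation}\label{e_G}
|\G|=\begin{cases}2^dw\,|\Lambda|&\text{in the periodic case}\;,\\ 2^dw&\text{in the open case}\;.\end{cases}
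\end{equation}

\subsection{Main results: large deviation-type results}
Define
\[
\gamma(\Lambda)=1+K_1+K_1K_2+\dots+K_1\cdots K_{d-1}\qquad\text{and}\qquad\Gamma=\nu\,\gamma(\Lambda)\;.
\]
The \emph{energy barrier} $\Phi(\s,\s')$ is the minimum, over all paths in $\X$ from $\s$ to $\s'$, of the largest energy on the path.

\begin{thm}\label{t_barrier}
We have $\Phi(\s,\s')=\Gamma$.
\end{thm}

Let $\lambda_\beta$ be the spectral gap and $t^{\rm mix}_\beta(\epsilon)$ the total variation mixing time of the dynamics.

\begin{thm}\label{t_LD}
Let $\tau$ be either $\tau_{\bs}$ or $\tau_{\s'}$, and let $\beta\to\infty$.
\begin{enumerate}
\item We have $\beta^{-1}\log\EE_\s[\tau]\to\Gamma$. Under $\PP_\s$, the ratio $\tau/\EE_\s[\tau]$ converges in law to $\mathrm{Exp}(1)$, and $\beta^{-1}\log\tau\to\Gamma$ in probability.
\item For $\epsilon\in(0,1/2)$, we have $\beta^{-1}\log t^{\rm mix}_\beta(\epsilon)\to\Gamma$.
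\item The quantity $e^{\Gamma\beta}\lambda_\beta$ stays between two positive constants.
\end{enumerate}
\end{thm}

\subsection{Main results: Eyring--Kramers law and Markov chain model reduction}
The main theorem is the following. As in \cite{KS}, $q$ is fixed and is omitted from the notation.

\begin{thm}\label{t_EK}
There is a constant $\kappa=\kappa(K_1,\dots,K_d)>0$ such that, as $\beta\to\infty$,
\[
\EE_\s[\tau_{\bs}]=(1+o(1))\,\frac{\kappa}{q-1}\,e^{\Gamma\beta}\qquad\text{and}\qquad\EE_\s[\tau_{\s'}]=(1+o(1))\,\kappa\,e^{\Gamma\beta}\;.
\]
It obeys the bounds
\begin{equation}\label{e_kappa}
\big(1-49K^{-1/(d-1)}\big)^d\;\le\;\frac{|\G|}{|\Lambda|}\,\kappa\;\le\;1+\frac{2^{d+1}dw}{K}\;.
\end{equation}
In particular, on the three-dimensional torus with sides $K\le L\le M$,
\begin{equation}\label{e_lim}
\lim_{K\to\infty}\kappa=\frac1{8w}=\begin{cases}1/8&\text{if }K<L<M\;,\\1/16&\text{if }K=L<M\text{ or }K<L=M\;,\\1/48&\text{if }K=L=M\;.\end{cases}
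\end{equation}
\end{thm}

Let $X_\beta(\cdot)$ be the trace on $\mathcal S$ of the accelerated process $\sigma_\beta(e^{\Gamma\beta}\,\cdot)$, obtained by deleting the time spent outside $\mathcal S$. It is a Markov chain \cite[Proposition 6.1]{BL}.

\begin{thm}\label{t_MC}
Start the dynamics at $\s$ and let $\beta\to\infty$. Then $X_\beta(\cdot)$ converges in law, in the Skorokhod topology, to the Markov chain on $\mathcal S$ with all jump rates equal to $1/\kappa$. Moreover, for each $t>0$,
\[
\EE_\s\Big[\int_0^t\mathbf 1\{\sigma_\beta(e^{\Gamma\beta}u)\notin\mathcal S\}\,du\Big]\longrightarrow0\;.
\]
\end{thm}

\begin{rem}
We compare these statements with \cite{KS}.
\begin{enumerate}
\item For $d=3$, they give Theorems 2.4, 2.7, 2.10 and 2.12 there. We do not reprove the description of the plateau, nor Theorem 2.9 on transition paths, which is phrased in terms of it. Corollary \ref{c_gate} is all that we need to know about optimal paths.
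\item For open boundary conditions, \eqref{e_kappa} shows that $\kappa/(KLM)$ has the limits in \eqref{e_lim}. The limit in \cite[Theorem 11.1]{KS} is displayed with the factor $KLM$ in place of $1/(KLM)$. This appears to be a misprint, as the discussion preceding that theorem agrees with \eqref{e_kappa}.
\end{enumerate}
\end{rem}

\section{Outline of the Proof}

We first reduce Theorems \ref{t_LD}--\ref{t_MC} to a capacity estimate. Section \ref{sec4} introduces the lexicographic path. Section \ref{sec5} proves the key proposition and Theorem \ref{t_barrier}, and Section \ref{sec6} deduces the capacity estimate.

\subsection{Capacity estimate}
For $f:\X\to\mathbb R$ and an edge $e=\{\sigma,\zeta\}$, write $\nabla_ef=|f(\sigma)-f(\zeta)|$. Put
\begin{equation}\label{e_cap}
D_\beta(f)=\sum_ee^{\beta(\Gamma-H(e))}(\nabla_ef)^2\;,\qquad
\mathfrak c_\beta=\min\{D_\beta(f):f(\s)=1,\ f|_{\bs}=0\}\;.
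\end{equation}
These are the Dirichlet form and the capacity between $\s$ and $\bs$, both multiplied by $Z_\beta e^{\Gamma\beta}$. By the Dirichlet principle, the minimizer is $h_\beta(\sigma)=\PP_\sigma[\tau_\s<\tau_{\bs}]$. In this normalization, the standard formula for occupation times \cite[Proposition 6.10]{BL} reads
\begin{equation}\label{e_green}
\EE_\s\Big[\int_0^{\tau_{\bs}}\mathbf 1\{\sigma_\beta(t)=\sigma\}\,dt\Big]=\frac{e^{\Gamma\beta}}{\mathfrak c_\beta}\,e^{-\beta H(\sigma)}\,h_\beta(\sigma)\;.
\end{equation}

\begin{thm}\label{t_cap}
As $\beta\to\infty$, we have $\mathfrak c_\beta\to(q-1)/\kappa$ for a constant $\kappa$ satisfying \eqref{e_kappa}.
\end{thm}

\subsection{Proofs of the main results from the capacity estimate}

\begin{proof}[Proof of Theorem \ref{t_EK}]
Summing \eqref{e_green} over $\sigma$ gives $\EE_\s[\tau_{\bs}]=(1+o(1))e^{\Gamma\beta}/\mathfrak c_\beta$. By the symmetry between spins, $\sigma_\beta(\tau_{\bs})$ is uniform on $\bs$. The strong Markov property then gives
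\[
\EE_\s[\tau_{\s'}]=\EE_\s[\tau_{\bs}]+\frac{q-2}{q-1}\,\EE_\s[\tau_{\s'}]\;,
\]
that is, $\EE_\s[\tau_{\s'}]=(q-1)\EE_\s[\tau_{\bs}]$. Finally, \eqref{e_lim} follows from \eqref{e_G} and \eqref{e_kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_MC}]
By \eqref{e_green} with $\sigma=\s$, the holding times of $X_\beta$ have mean $1/\mathfrak c_\beta$. By symmetry, all its jump rates equal $\mathfrak c_\beta/(q-1)$, which tends to $1/\kappa$. For the second assertion, stationarity gives $\PP_\s[\sigma_\beta(u)\notin\mathcal S]\le\mu_\beta(\X\setminus\mathcal S)/\mu_\beta(\s)$ for all $u$, and this bound tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_LD}]
Since all rates of $X_\beta$ are equal, the time spent in $\mathcal S$ before $\tau$ is exponentially distributed. Its mean is $e^{\Gamma\beta}/\mathfrak c_\beta$ for $\tau_{\bs}$ and $(q-1)e^{\Gamma\beta}/\mathfrak c_\beta$ for $\tau_{\s'}$. By Theorem \ref{t_EK}, the rest of $\tau$ has mean $o(e^{\Gamma\beta})$. This proves (1).

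For (3), recall that $e^{\Gamma\beta}\lambda_\beta$ is the minimum of $D_\beta(f)/(Z_\beta\mathrm{Var}_{\mu_\beta}f)$ over non-constant $f$. The choice $f=h_\beta$ bounds it above, because $Z_\beta\ge1$ and $\mathrm{Var}_{\mu_\beta}h_\beta\ge\mu_\beta(\s)\mu_\beta(\s')\ge|\X|^{-2}$. For the lower bound, follow \cite{NZ,KS} and join each $\sigma$ to $\s$ by overwriting its spins in lexicographic order. The overwritten region has at most $\Gamma$ boundary edges by Lemma \ref{l_can}(1) below, so the energy never exceeds $H(\sigma)+\Gamma$. The Cauchy--Schwarz inequality along this path gives
\[
e^{-\beta H(\sigma)}(f(\sigma)-f(\s))^2\le|\Lambda|\,D_\beta(f)\;.
\]
Summing over $\sigma$ yields $Z_\beta\mathrm{Var}_{\mu_\beta}f\le|\X||\Lambda|D_\beta(f)$, which proves (3).

Part (2) follows from (3) and the bounds
$\log\frac1{2\epsilon}\le\lambda_\beta\,t^{\rm mix}_\beta(\epsilon)\le\log\frac1{\epsilon\min\mu_\beta}$,
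valid for all finite irreducible reversible chains \cite[Chapter 20]{LP}.
\end{proof}

\section{Canonical Configurations and Paths}\label{sec4}

For the induction we need boxes of lower dimension, and we work with sets of sites in place of configurations.

\begin{notation}
Let $\Delta=\I{L_1}\times\dots\times\I{L_n}$, where $1\le n\le d$ and $K\le L_1\le\dots\le L_n$, with the same boundary conditions as $\Lambda$. Its symmetries and the number $\gamma(\Delta)$ are defined as for $\Lambda$, so that $\gamma(\Delta)=1$ if $n=1$. The \emph{density} of $A\subseteq\Delta$ is $|A|/|\Delta|$. Its \emph{energy} is
\[
E(A)=|\partial A|/\nu\;,
\]
where $\partial A$ is the set of edges between $A$ and $\Delta\setminus A$. A site $x$ is \emph{interior} if $1<x_i<L_i$ for all $i$.
\end{notation}

When $n=1$, every non-empty proper subset has energy at least $1$, and we call it a \emph{segment} if its energy is $1$. Thus a segment is a proper arc of the cycle, or a proper interval containing an end of the path. In both cases the following is clear.
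\begin{itemize}
\item[\textbf{(S)}] If $P\subset Q$ are segments of sizes $m-1$ and $m$, then some symmetry maps $\I{m-1}$ to $P$ and $\I{m}$ to $Q$.
\end{itemize}

\begin{defn}[Canonical sets]
For distinct $x,y\in\Delta$, write $y\prec x$ if $y_i<x_i$ at the largest index $i$ with $y_i\neq x_i$. This is the \emph{lexicographic order}. The \emph{canonical sets} at $x$ are
\[
C_x^-=\{y:y\prec x\}\qquad\text{and}\qquad C_x^+=C_x^-\cup\{x\}\;.
\]
\end{defn}

If $n\ge2$, $\Delta=\Delta'\times\I{L_n}$ and $x=(x',m)$, then
\begin{equation}\label{e_rec}
C_x^\pm=(\Delta'\times\I{m-1})\cup(C_{x'}^\pm\times\I{m})\qquad\text{and}\qquad\gamma(\Delta)=|\Delta'|+\gamma(\Delta')\;.
\end{equation}

\begin{lem}\label{l_can}
Let $x\in\Delta$.
\begin{enumerate}
\item We have $E(C_x^\pm)\le\gamma(\Delta)$, with equality if $x$ is interior.
\item If $x$ is interior, the sets $C_x^\pm$ and their complements are non-empty and connected.
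\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $n=1$. In \eqref{e_rec}, each of the $|\Delta'|$ lines in direction $n$ contributes at most $1$ to $E(C_x^\pm)$, and exactly $1$ if $1<m<L_n$. The other directions contribute $E(C_{x'}^\pm)$, so (1) follows by induction. For (2), decreasing the coordinates joins any site of $C_x^\pm$ to $(1,\dots,1)$ within that set. Likewise, increasing them joins any site of the complement to $(L_1,\dots,L_n)$.
\end{proof}

We now return to $\Lambda$. From here on, $a$ denotes the spin of $\s$.

\begin{defn}[Canonical paths]
For $b\ne a$ and $A\subseteq\Lambda$, let $\sigma^b_A$ have spin $b$ on $A$ and spin $a$ elsewhere. For $x\in\Lambda$ and $g\in\G$, define
\[
e^b_{x,g}=\big\{\sigma^b_{gC_x^-},\,\sigma^b_{gC_x^+}\big\}\;,\qquad\Pi_x^b=\{e^b_{x,g}:g\in\G\}\;,\qquad\Pi_x=\bigcup_{b\ne a}\Pi_x^b\;.
\]
For fixed $b$ and $g$, the edges $e^b_{x,g}$, $x\in\Lambda$, form a path from $\s$ to the ground state of spin $b$. We call it a \emph{canonical path}.
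\end{defn}

A path in $\X$ on which $H\le\Gamma$ is called a \emph{$\Gamma$-path}. Canonical paths are $\Gamma$-paths by Lemma \ref{l_can}(1).

\begin{lem}\label{l_count}
The sets $\Pi_x^b$, for $x\in\Lambda$ and $b\neq a$, are pairwise disjoint. We have $|\Pi_x^b|\ge|\G|/(2^dw)$ for all $x$, and $|\Pi_x^b|=|\G|$ for interior $x$.
\end{lem}

\begin{proof}
The edge $e^b_{x,g}$ determines $b$ and $|C_x^+|$, hence also $x$. It remains to count the symmetries $g$ preserving both $C_x^-$ and $C_x^+$. Such a $g$ fixes $x$, so it is determined by the signed permutation that it induces on the unit vectors $\mathbf e_1,\dots,\mathbf e_d$. This leaves at most $2^dw$ choices.

Suppose that $x$ is interior. Then $C_x^-$ contains every $x-\mathbf e_i$ and no $x+\mathbf e_i$, so all signs are positive. It contains $x+\mathbf e_i-\mathbf e_j$ exactly when $i<j$, so the permutation is increasing. Thus $g$ is the identity.
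\end{proof}

\section{Energy Barrier between Ground States}\label{sec5}

The following constants stay fixed throughout the induction:
\[
\theta=\frac1{d-1}\;,\qquad\eta=12K^{-\theta}\;,\qquad\delta=\frac1{K-1}\;.
\]
By \eqref{e_K}, they satisfy
\begin{equation}\label{e_num}
\frac{12}K\le\eta\le0.24\;,\qquad3\delta\le\eta^2\;,\qquad(d+1)\delta\le0.01\;,\qquad8\Big(\frac{(d+1)\delta}2\Big)^\theta\le\eta\;.
\end{equation}
The last bound is equivalent to $\frac{d+1}2(1+\delta)\le(\frac32)^{d-1}$. It holds because $(\frac32)^{d-1}\ge\frac{d+1}2+\frac14$ by the binomial theorem.

Call $x\in\Delta$ a \emph{bulk site} if $2\eta L_i\le x_i\le(1-2\eta)L_i$ for all $i$. Bulk sites are interior. The set $\Lambda_0$ of bulk sites of $\Lambda$ satisfies
\begin{equation}\label{e_bulk}
|\Lambda_0|\ge(1-4\eta-K^{-1})^d\,|\Lambda|\ge(1-49K^{-\theta})^d\,|\Lambda|>0\;.
\end{equation}
A \emph{path of sets} is a finite sequence of subsets of $\Delta$ in which consecutive terms differ by at most one site. The next proposition is the core of the article.

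\begin{prop}\label{p_key}
Let $(A_t)$ be a path of sets in $\Delta$ that starts at density at most $\eta$, ends at density at least $1-\eta$, and satisfies $E(A_t)\le\gamma(\Delta)$ for all $t$. Then, for every bulk site $x$, there are a time $t$ and a symmetry $g$ such that
\[
A_t=gC_x^-\qquad\text{and}\qquad A_{t+1}=gC_x^+\;.
\]
\end{prop}

We draw its consequences before proving it.

\begin{cor}\label{c_gate}
Let $x\in\Lambda_0$. Every $\Gamma$-path from $\s$ to $\bs$ uses an edge of $\Pi_x$, and $H(e)=\Gamma$ for all $e\in\Pi_x$.
\end{cor}

\begin{proof}
Let $(\omega_t)$ be such a path and put $A_t=\{y:\omega_t(y)\ne a\}$. Then $H(\omega_t)$ equals $\nu E(A_t)$ plus the number of disagreeing edges inside $A_t$. Hence Proposition \ref{p_key} applies to $(A_t)$. At the two times that it provides, Lemma \ref{l_can} shows that the set is connected and that $\nu E=\Gamma$. So there is no disagreeing edge inside the set, and it carries a single spin $b$. This spin is the same at both times, since $A_t\ne\emptyset$. Thus $\{\omega_t,\omega_{t+1}\}\in\Pi_x^b$. The last assertion is Lemma \ref{l_can}(1).
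\end{proof}

\begin{proof}[Proof of Theorem \ref{t_barrier}]
Canonical paths give $\Phi(\s,\s')\le\Gamma$. Since $\Lambda_0\ne\emptyset$, Corollary \ref{c_gate} shows that every $\Gamma$-path from $\s$ to $\s'$ reaches energy $\Gamma$.
\end{proof}

\subsection{Preliminary inequalities}
A line of $\Delta$ in a coordinate direction is \emph{mixed} for $A$ if it meets both $A$ and its complement. Let $p_j=p_j(A)$ be the proportion of mixed lines among the $|\Delta|/L_j$ lines in direction $j$. Each mixed line contributes at least $1$ to the energy, so
\begin{equation}\label{e_lines}
E(A)\ge\sum_j\frac{|\Delta|}{L_j}\,p_j\ge\frac{|\Delta|}{L_n}\sum_jp_j\;.
\end{equation}

\begin{lem}\label{l_iso}
Let $A\subseteq\Delta$ have density $\rho$.
\begin{enumerate}
\item For every $i$, we have $4\rho(1-\rho)\le p_i^2+\sum_{j\ne i}p_j$.
\item If $n\le d-1$, then $\sum_jp_j\ge\rho^{1-\theta}(1-\rho)$.
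\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $R$ be the density of $A$ in a uniformly chosen slice perpendicular to direction $i$. Then
\[
4\rho(1-\rho)=4\,\mathrm{Var}(R)+\mathbb E[4R(1-R)]\;.
\]
The slices differ only on the mixed lines in direction $i$. So $R$ takes values in an interval of length $p_i$, and $4\,\mathrm{Var}(R)\le p_i^2$. The last term vanishes if $n=1$. If $n\ge2$, apply (1) inductively in each slice, bound the square by the first power, and average. This bounds the last term by $\sum_{j\ne i}p_j$.

(2) Assume $\rho>0$. The Loomis--Whitney inequality \cite{LW} states that $|A|^{n-1}\le\prod_jN_j$, where $N_j$ is the number of lines in direction $j$ that meet $A$. Such a line is either mixed or contained in $A$, so $N_j\le(p_j+\rho)|\Delta|/L_j$. Hence $\rho^{n-1}\le\prod_j(p_j+\rho)$. The AM--GM and Bernoulli inequalities give
\[
\sum_jp_j\ge n\rho^{1-1/n}-n\rho=\rho^{1-1/n}\,n(1-\rho^{1/n})\ge\rho^{1-1/n}(1-\rho)\;.
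\]
Since $1/n\ge\theta$, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{p_key}}
We use induction on $n$. If $n=1$, the size of the set passes from $x-1$ to $x$ at some step. Both sets are then segments, and \textbf{(S)} applies.

Let $n\ge2$. Stop the path when its density first becomes at least $1-\eta$, and start it at the last earlier time when the density is at most $\eta$. The density $\rho$ of every set on the path now satisfies
\begin{equation}\label{e_window}
\min\{\rho,1-\rho\}\ge\eta-|\Delta|^{-1}\;.
\end{equation}
We also note that
\begin{equation}\label{e_gamma}
\frac{L_n}{|\Delta|}\,\gamma(\Delta)+|\Delta|^{-2}\le\sum_{j=0}^nK^{-j}\le1+\delta\;.
\end{equation}

\medskip\noindent\textbf{(Step 1: choice of a direction)}
Some set on the path has size $\lfloor|\Delta|/2\rfloor$. For this set, choose $i$ with $p_i$ maximal. By Lemma \ref{l_iso}(1), and by \eqref{e_lines} and \eqref{e_gamma},
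\[
1-|\Delta|^{-2}+p_i(1-p_i)\le\sum_jp_j\le1+\delta-|\Delta|^{-2}\;.
\]
Thus $p_i(1-p_i)\le\delta$ and $p_i\ge(1-|\Delta|^{-2})/n\ge1/(d+1)$. It follows that
\begin{equation}\label{e_start}
1-p_i\le(d+1)\delta\;.
\end{equation}
Moreover, \eqref{e_lines} and \eqref{e_gamma} give $p_i/L_i\le(1+\delta)/L_n$, so that $L_i\ge\frac23L_n$ by \eqref{e_num}.

If $L_i=L_n$, we apply to the path the symmetry exchanging these two coordinates. We may therefore assume that either $i=n$ or $L_i<L_n$. Let $\Delta'$ and $x'$ be obtained from $\Delta$ and $x$ by deleting coordinate $i$, and put $m=x_i$. Then $x'$ is a bulk site of $\Delta'$. The sides of $\Delta'$ dominate $L_1,\dots,L_{n-1}$ term by term, and hence
\begin{equation}\label{e_order}
|\Delta'|+\gamma(\Delta')\ge\gamma(\Delta)\;,\quad\text{with equality only if }i=n\;.
\end{equation}

\medskip\noindent\textbf{(Step 2: compression)}
Let $A$ be any set on the path, with density $\rho$. For $y\in\Delta'$, the \emph{pillar} $A^y\subseteq\I{L_i}$ is the part of $A$ on the line in direction $i$ over $y$. Define the \emph{layers}
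\[
B_s=\{y\in\Delta':|A^y|\ge s\}\;,\qquad s\in\I{L_i}\;.
\]
These are the floors of the set obtained by pushing all pillars down. They decrease in $s$, and their densities $b_s$ in $\Delta'$ sum to $\rho L_i$. Passing to the complement of $A$ complements the layers and reverses their order. The proportion of full or empty pillars is
\[
u=1-p_i(A)=b_{L_i}+(1-b_1)\;.
\]

For adjacent $y,z\in\Delta'$, the number of edges of $\partial A$ between the two lines is $|A^y\triangle A^z|$. This is at least $\big||A^y|-|A^z|\big|$, which is the number of layers whose boundary contains $\{y,z\}$. Adding the edges in direction $i$, we obtain
\begin{equation}\label{e_comp}
E(A)\ge(1-u)|\Delta'|+\sum_sE(B_s)\;.
\end{equation}
Equality requires that every mixed pillar be a segment and that adjacent pillars be nested. Since $E(A)\le(1+\delta)|\Delta'|$ by \eqref{e_gamma}, we deduce that
\begin{equation}\label{e_upper}
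\sum_sE(B_s)\le(u+\delta)|\Delta'|\;.
\end{equation}
In the other direction, \eqref{e_lines} and Lemma \ref{l_iso}(2), applied in $\Delta'$, give
\begin{equation}\label{e_lower}
E(B_s)\ge\frac{|\Delta'|}{L_n}\,b_s^{1-\theta}(1-b_s)\;.
\end{equation}

\medskip\noindent\textbf{(Step 3: full or empty pillars cost more than they save)}
We claim that
\begin{equation}\label{e_cost}
u\le(d+1)\delta\qquad\Longrightarrow\qquad\sum_{s\ne m}E(B_s)\ge2u|\Delta'|\;.
\end{equation}
The value of $m$ plays no role in the proof. So, after complementing $A$ if necessary, we may assume that $b_{L_i}\ge u/2$. Then $b_s\ge u/2$ for all $s$. By \eqref{e_window}, $L_i\ge\frac23L_n$ and $\eta L_n\ge12$,
\[
\sum_{s\ne m}(1-b_s)\ge(1-\rho)L_i-1\ge\eta L_i-2\ge\tfrac12\eta L_n\;.
\]
By \eqref{e_lower}, the sum in \eqref{e_cost} is therefore at least $\frac12\eta\,(u/2)^{1-\theta}|\Delta'|$. Since $\eta\ge8(u/2)^\theta$ by \eqref{e_num}, the claim follows.

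By \eqref{e_upper} and \eqref{e_cost}, the bound $u\le(d+1)\delta$ implies $u\le\delta$. It holds at one time by \eqref{e_start}, and one step of the path changes $u$ by at most $1/|\Delta'|\le\delta$. Going forward and backward from that time, we see that \emph{$u\le\delta$ along the whole path}. Inserting \eqref{e_cost} into \eqref{e_comp}, we conclude that at all times
\begin{equation}\label{e_main}
\gamma(\Delta)\ge E(A)\ge|\Delta'|+E(B_m)+\frac12\sum_{s\ne m}E(B_s)\;.
\end{equation}

\medskip\noindent\textbf{(Step 4: the path of the $m$-th layer)}
As $A$ runs along its path, $B_m$ runs along a path of sets in $\Delta'$. By \eqref{e_order} and \eqref{e_main}, it satisfies $E(B_m)\le\gamma(\Delta')$. We check its endpoints.

At the initial time $\rho\le\eta$, and $m\ge2\eta L_i$ because $x$ is a bulk site. Hence
\[
\sum_{s\le m}(1-b_s)\ge m-\rho L_i\ge\eta L_i\ge\tfrac23\eta L_n\;.
\]
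Sum \eqref{e_lower} over $s\le m$, where $b_s\ge b_m$, and compare with \eqref{e_upper}. This gives $\frac23\eta\,b_m^{1-\theta}\le2\delta$, so that $b_m\le b_m^{1-\theta}\le3\delta/\eta\le\eta$.

At the final time, apply the same argument to the complement of $A$ and its layer of index $L_i-m+1\ge2\eta L_i$, which is $\Delta'\setminus B_m$. This gives $b_m\ge1-\eta$.

By the induction hypothesis, there are a time $t$ and a symmetry $g'$ of $\Delta'$ such that $B_m$ equals $g'C_{x'}^-$ at time $t$ and $g'C_{x'}^+$ at time $t+1$.

\medskip\noindent\textbf{(Step 5: the case of equality)}
Let $A$ be $A_t$ or $A_{t+1}$. By Lemma \ref{l_can}(1), $E(B_m)=\gamma(\Delta')$. Then \eqref{e_order} and \eqref{e_main} force $i=n$ and $E(B_s)=0$ for all $s\ne m$. Thus $B_s=\Delta'$ for $s<m$ and $B_s=\emptyset$ for $s>m$. In other words, the pillars have size $m$ over $B_m$ and size $m-1$ elsewhere.

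In particular $u=0$, and \eqref{e_comp} is an equality. So all pillars are segments, and adjacent pillars are nested. Nested sets of the same size coincide, and $B_m$ and its complement are connected by Lemma \ref{l_can}(2). Hence all pillars over $B_m$ equal one segment $Q$, and all other pillars equal one segment $P\subset Q$:
\[
A=(\Delta'\times P)\cup(B_m\times Q)\;.
\]
The segments $P$ and $Q$ are the same at times $t$ and $t+1$. Indeed, only the pillar over $g'x'$ changes, and there are unchanged pillars of both sizes. Let $g''$ be the symmetry given by \textbf{(S)}. By \eqref{e_rec}, the symmetry $g=g'\times g''$ satisfies $A_t=gC_x^-$ and $A_{t+1}=gC_x^+$. \qed

\section{Test Function and Proof of the Capacity Estimate}\label{sec6}

As is standard for Metropolis dynamics (see \cite[Chapter 16]{BH}), we pass to a variational problem that does not involve $\beta$. Let $\mathcal F$ be the compact set of functions $f:\X\to[0,1]$ such that $f(\s)=1$, $f|_{\bs}=0$, and $\nabla_ef=0$ whenever $H(e)<\Gamma$. Define
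\[
D(f)=\sum_{e:\,H(e)\le\Gamma}(\nabla_ef)^2\qquad\text{and}\qquad\mathfrak c=\min_{f\in\mathcal F}D(f)\;.
\]

\begin{lem}\label{l_ub}
The set $\mathcal F$ is non-empty, and $\mathfrak c\le(q-1)|\G|/|\Lambda_0|$.
\end{lem}

\begin{proof}
For $x\in\Lambda_0$, let $f_x$ be the indicator of the configurations that can be reached from $\s$ by a $\Gamma$-path using no edge of $\Pi_x$. Among the edges with $H(e)\le\Gamma$, only those in $\Pi_x$ can have $\nabla_ef_x\ne0$. By Corollary \ref{c_gate}, $f_x\in\mathcal F$. Take the test function
\[
f=\frac1{|\Lambda_0|}\sum_{x\in\Lambda_0}f_x\in\mathcal F\;.
\]
By Lemma \ref{l_count}, the sets $\Pi_x$, $x\in\Lambda_0$, are disjoint and have $(q-1)|\G|$ edges each. Therefore $D(f)\le|\Lambda_0|^{-2}\sum_{x\in\Lambda_0}|\Pi_x|=(q-1)|\G|/|\Lambda_0|$.
\end{proof}

\begin{lem}\label{l_lb}
We have $\mathfrak c\ge(q-1)\dfrac{|\G|}{|\Lambda|}\Big(1+\dfrac{2^{d+1}dw}K\Big)^{-1}$.
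\end{lem}

\begin{proof}
Let $f\in\mathcal F$ and $b\ne a$. Along each canonical path $f$ goes from $1$ to $0$, so its gradients sum to at least $1$. If $g$ is uniform on $\G$, then $e^b_{x,g}$ is uniform on $\Pi_x^b$. Averaging over $g$ and applying the Cauchy--Schwarz inequality gives
\[
1\le\Big(\sum_{x\in\Lambda}\sum_{e\in\Pi_x^b}\frac{\nabla_ef}{|\Pi_x^b|}\Big)^2\le\Big(\sum_{x\in\Lambda}\frac1{|\Pi_x^b|}\Big)\Big(\sum_{x\in\Lambda}\sum_{e\in\Pi_x^b}(\nabla_ef)^2\Big)\;.
\]
At most $2d|\Lambda|/K$ sites are not interior. So, by Lemma \ref{l_count}, the first factor on the right is at most $(1+2^{d+1}dw/K)|\Lambda|/|\G|$. The sets $\Pi_x^b$ are disjoint and their edges satisfy $H(e)\le\Gamma$. Hence the second factors, summed over the $q-1$ values of $b$, total at most $D(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_cap}]
Set $\kappa=(q-1)/\mathfrak c$, which by symmetry does not depend on $\s$. Lemmas \ref{l_ub} and \ref{l_lb}, together with \eqref{e_bulk}, give \eqref{e_kappa}. It remains to show that $\mathfrak c_\beta\to\mathfrak c$.

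For $f\in\mathcal F$, we have $D_\beta(f)\to D(f)$ by \eqref{e_cap}. Thus $\limsup\mathfrak c_\beta\le\mathfrak c$. Conversely, take a sequence $\beta\to\infty$ along which $\mathfrak c_\beta$ tends to its lower limit and $h_\beta$ converges to some $h:\X\to[0,1]$. Since $D_\beta(h_\beta)=\mathfrak c_\beta$ stays bounded, $\nabla_eh=0$ whenever $H(e)<\Gamma$. So $h\in\mathcal F$, and
\[
\mathfrak c_\beta\ge D(h_\beta)\longrightarrow D(h)\ge\mathfrak c\;.\qedhere
\]
\end{proof}

\end{document}
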